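# The optimal confidence of noisy phase estimation with dynamic circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Córcoles *et al.* showed experimentally that a dynamic circuit can estimate a phase more accurately than Kitaev's non-adaptive algorithm when measurements are scarce. The two algorithms became comparable as the budget grew. Here we prove that feed-forward keeps an advantage at large budgets, and we find the best confidence it can deliver. We consider $R$ measurements of one pointer qubit with fringe visibility $v<1$, each following one controlled evolution of adjustable duration. For $m$ bits of accuracy with $1\ll m\ll R$, the smallest achievable failure probability is $[(1+\sqrt{1-v^2})/2]^{R+o(R)}$. The exponent exceeds that of repeated iterative phase estimation by a factor of at least order $m$. At every such visibility, any protocol without feed-forward needs asymptotically at least twice as many measurements to reach the same confidence.

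---

Quantum processors can now measure a qubit, process the outcome, and use it to choose the next operation. Such dynamic circuits make heavy demands on the control system. It is therefore useful to know how much they can gain over the best circuit whose settings are fixed in advance.

Quantum phase estimation (QPE) is a natural setting for this question. Córcoles *et al.* [1] compared Kitaev's algorithm [2] with iterative phase estimation (IPE) [3,4] on two superconducting qubits. They counted each measurement as one resource, gave all controlled powers the same cost, and asked how few resources a noisy system needs. IPE had the lower error below about 100 measurements. Their analysis gives Kitaev's algorithm a cost of $\mathcal O(m\log(m/\delta))$ measurements for $m$ bits and failure probability $\delta$.

Better bounds are known. Without noise, $m+\mathcal O(\log(1/\delta))$ measurements suffice [3,5], and practical variants have been optimized [6]. With noise, majority voting on each bit again multiplies $m$ by $\log(m/\delta)$ [4]. Svore, Hastings and Freedman [7] showed that random non-adaptive settings need only $\mathcal O(m+\log(1/\delta))$ measurements, even with noise, but did not find the optimal constants. Bayesian protocols perform well numerically [8]. Finite-sample limits and adaptive gains have also been studied with uses of the unitary as the resource [9,10]. In general hypothesis testing, adaptivity does not improve the error exponent for two hypotheses [11]. It can for three or more, a case in which Ref. [12] gives upper and lower bounds.

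In this work we determine the optimal coefficient of $\ln(1/\delta)$ for noisy QPE, and show that no non-adaptive protocol comes within a factor smaller than two of it.

Let $U(t)|u\rangle=e^{it\phi}|u\rangle$, with $\phi\in I=[-\pi,\pi]$ unknown. A *test* prepares the pointer in $|+\rangle$, applies a controlled-$U(t)$ and a $Z$-rotation by $-\theta$, and measures in the $X$-basis. We allow any real $t$. This is natural for Hamiltonian evolution, and in the decomposition used in Ref. [1] every $t$ costs the same two CNOTs. Given the past, the outcome $y=\pm1$ has probability

$$
P(y|\phi)=\frac{1+yv\cos(t\phi-\theta)}{2}=\frac{|1+yrz|^2}{2(1+r^2)},\tag{1}
$$

where $z=e^{i(t\phi-\theta)}$ and $r=v/(1+\sqrt{1-v^2})$. The known visibility $v\in(0,1)$ collects independent reset, dephasing and symmetrized readout errors of the pointer. We assume the eigenstate is preserved or prepared again as needed.

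A *dynamic* protocol chooses each setting $(t,\theta)$ from the earlier outcomes. A *static* protocol chooses all settings beforehand. Both may be randomized, and both make $R$ tests and return an estimate $\hat\phi$. As in Ref. [1], $m$ bits of accuracy means a tolerance $\epsilon=2\pi/2^{m+1}$. We define

$$
\delta=\sup_{\phi\in I}\Pr\big(|\hat\phi-\phi|>\epsilon\big),\qquad
E=\ln(1+r^2)=\ln\frac{2}{1+\sqrt{1-v^2}},\qquad b=\ln\frac{1+v}{1-v}.
$$

Our result consists of three bounds. First, for every $\gamma>0$ there is a constant $K=K(v,\gamma)$ such that, for all $m\ge1$ and all $R$, some dynamic protocol with $|t|\le K2^m$ achieves

$$
\delta\le \exp[-(E-\gamma)R+Km].\tag{2}
$$

Second, every protocol with $m\ge2$ obeys

$$
\delta\ge(1-\sqrt\epsilon)\exp[-(E+b\sqrt\epsilon)R].\tag{3}
$$

Third, there is a constant $K'=K'(v)$ such that every static protocol with $m\ge K'$ obeys

$$
\delta\ge\tfrac14\exp\big[-(E/2+K'/m)R-b\sqrt{2R}\,\big].\tag{4}
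$$

Hence, as $m\to\infty$ with $\ln(1/\delta)/m\to\infty$, the minimum numbers of measurements satisfy

$$
R_{\rm dynamic}=(1+o(1))\frac{\ln(1/\delta)}{E},\qquad
R_{\rm static}\ge(2-o(1))\,R_{\rm dynamic}.\tag{5}
$$

Both algorithms of Ref. [1] are far from this limit. They divide the budget equally among $t=1,2,\dots,2^{m-1}$. Only the $R/m$ tests with $t=1$ distinguish $\phi=0$ from $\phi=\pi$, and each changes the log-likelihood ratio by at most $b$. Thus $\delta\ge\frac12e^{-bR/m}$ for $m\ge2$, whatever the post-processing.

The constant $E$ is the cutoff rate of a binary symmetric channel with flip probability $(1-v)/2$. It appears in the bound of Burnashev and Zigangirov for noisy bisection [13]. Bisection needs threshold questions, however, which a sinusoidal fringe cannot ask.

We first derive Eq. (3), by a geometric-mean argument of the Jensen–Szegő type. Let $\rho$ be the centered Cauchy distribution of width $h=\sqrt\epsilon$. We bound the error averaged over $\rho$, so we may fix any randomness in the protocol. Expanding the logarithm of Eq. (1) in powers of $z$ and using $\int e^{itx}d\rho=e^{-|t|h}$ gives

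$$
\int\ln P(y|x)\,d\rho(x)=\ln\frac{|1+yr'e^{-i\theta}|^2}{2(1+r^2)}\ge\ln q'(y)-E .
$$

Here $r'=re^{-|t|h}$, and $q'(y)=|1+yr'e^{-i\theta}|^2/[2(1+r'^2)]$ is a probability distribution. Let $L_{\mathbf y}(x)$ be the likelihood of a full record $\mathbf y$. Summing over tests gives $\int\ln L_{\mathbf y}\,d\rho\ge\ln Q'(\mathbf y)-ER$. The product $Q'$ of the factors $q'$ is a probability distribution on records, even when the settings are adaptive.

Let $F_{\mathbf y}\subset I$ be the set of phases for which $\hat\phi(\mathbf y)$ fails. Its complement in $\mathbb R$ has $\rho$-measure at most $2\epsilon/(\pi h)+2h/\pi^2\le\sqrt\epsilon$. Since $\ln L_{\mathbf y}$ varies by at most $bR$, conditioning on $F_{\mathbf y}$ lowers its mean by at most $b\sqrt\epsilon R$. Jensen's inequality then gives

$$
\int_{F_{\mathbf y}}L_{\mathbf y}\,d\rho\ge(1-\sqrt\epsilon)\,Q'(\mathbf y)\,e^{-(E+b\sqrt\epsilon)R}.
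$$

Summing over $\mathbf y$ proves Eq. (3).

To reach this limit, the controller keeps a score $\ell(x)$, initially zero, for each candidate $x\in I$. Before a test it chooses a distribution $\nu$ on the candidates and a setting. These define a normalized prediction $q(y)\propto\exp\int\ln P(y|x)\,d\nu(x)$. After seeing $y$, the controller adds

$$
g(x)=\ln\frac{P(y|x)}{q(y)}+E\tag{6}
$$

to each score. Let $\mu$ be the distribution of $z=e^{i(tx-\theta)}$ under $\nu$, and write $G_\mu[f]=\exp\int\ln f\,d\mu$ for a geometric mean. By Eq. (1), both outcomes give the same average increment,

$$
\int g\,d\nu=\ln T(\mu),\qquad T(\mu)=\frac{G_\mu[|1+rz|^2]+G_\mu[|1-rz|^2]}{2}.\tag{7}
$$

The main step is to show that $\ln T$ can be made at most $\gamma$ whenever no short interval holds more than $2/5$ of $\nu$. Random settings do not achieve this when a few candidates dominate. We find a suitable setting along a sequence of doublings of $t$, which ends with all the dominant candidates in phase.

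The controller then switches between two kinds of blocks. One holds down the average score of any three separated candidates. The other tests the leading candidate against all its rivals. The roles of pairs and triples follow Berlekamp's analysis of coding with feedback [14], and we choose $\nu$ by the standard exponential-weights rule [15]. For every possible record, all candidates farther than $\epsilon$ from the leader finish with scores at most $\mathcal O(\gamma R)$, which gives Eq. (2). The Supplementary Information contains this proof and that of Eq. (4).

For example, $v=0.9$ gives $E\approx0.331$. Asymptotically, each tenfold reduction of $\delta$ then costs about 6.95 measurements with feed-forward, and at least twice that without it. The advantage survives a considerable latency penalty. A dynamic protocol whose visibility has fallen to $0.72$ still has a larger limiting exponent than every static protocol at $v=0.9$.

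Integer powers of $U(1)$ suffice if a fixed number of leading bits of $\phi$ is known. Suppose $\phi$ lies in a known interval of length $\gamma(1-v)/v$. Round each $t$ to an integer, and adjust $\theta$ to compensate at the center of the interval. Each outcome probability changes by a factor of at most $e^\gamma$, so Eq. (2) holds with $2\gamma$ in place of $\gamma$. We leave open whether integer powers attain $E$ on the whole circle.

These results concern the failure probability at large budgets. They do not predict the typical error at the small budgets of Ref. [1], and we report no experiment or simulation. The constant $K$ comes from a compactness argument and is not explicit. The controller tracks a number of candidates exponential in $m$, and the visibility is assumed independent of $t$. Within this model, Eq. (5) fixes the high-confidence cost of phase estimation and establishes an advantage of dynamic circuits over all static protocols. Reaching it with a controller fast enough for real-time use is a natural next step.

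---

## Supplementary Information

### Test selection for candidates on a lattice

We begin with candidates at integer positions, together with a background of uniform phase. Let $\lambda$ be the uniform distribution on the unit circle, so that $G_\lambda[|1\pm rz|^2]=1$. We repeatedly use superadditivity of the geometric mean, $G[f+f']\ge G[f]+G[f']$.

**Claim 1.** *Let $k_1,\dots,k_s$ be distinct integers with weights $0\le a_i\le2/5$ and total weight $a\le1$. There are an integer $k_0$ and a root of unity $\zeta$ such that $T(\mu_\zeta)\le1$, where*

$$
\mu_\zeta=\sum_i a_i\,\delta_{\zeta^{k_i-k_0}}+(1-a)\lambda .
$$

Write $A(\mu)=G_\mu[|1+rz|^2]$, $B(\mu)=G_\mu[|1-rz|^2]$ and $A_0=(1+r)^{4/5}$. If $a\le2/5$, take $\zeta=1$. Then $T=[(1+r)^{2a}+(1-r)^{2a}]/2\le1$ by concavity. From now on assume $a>2/5$.

*Choice of the test.* Let $j\ge0$ be the largest integer for which some residue class $\mathcal C$ modulo $2^j$ has weight above $2/5$. It exists because for large $j$ each class contains at most one $k_i$. The heavier of the two subclasses of $\mathcal C$ modulo $2^{j+1}$ has weight in $(1/5,2/5]$. Choose $k_0$ in that subclass.

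Average $\ln A(\mu_\zeta)$ over all $2^{j+1}$-th roots of unity. The subclass of $k_0$ contributes at most $\ln A_0$. For any other $k_i$, the point $\zeta^{k_i-k_0}$ is uniform on the $d$-th roots of unity for some even $d$, and contributes $(2a_i/d)\ln(1-r^d)\le0$. So some root has $A(\mu_\zeta)\le A_0$.

On the other hand, $A(\mu_1)=(1+r)^{2a}>A_0$. Replace $\zeta$ by the last member of the sequence $\zeta,\zeta^2,\zeta^4,\dots$ for which $A\le A_0$. Then

$$
A(\mu_\zeta)\le A_0,\qquad A(\mu_{\zeta^2})>A_0,\qquad A(\mu_{\zeta^4})>A_0.\tag{S1}
$$

The class $\mathcal C$ is mapped to $\pm1$, and the subclass of $k_0$ to $+1$. We can therefore write

$$
\mu_\zeta=c\,\delta_1+(\tfrac25-c)\,\delta_{-1}+\tfrac35w,\qquad \tfrac15\le c\le\tfrac25,\tag{S2}
$$

where $w$ is a probability measure. Below, $A$, $B$ and $T$ refer to this $\mu_\zeta$. Put $\alpha=A(w)$ and $\beta=B(w)$.

*A bound on $\alpha\beta$.* The measures $\mu_{\zeta^2}$ and $\mu_{\zeta^4}$ are the images of $\mu_\zeta$ under $z\mapsto z^2$ and $z\mapsto z^4$. Thus Eqs. (S1) and (S2) give $G_w[|1+rz^2|^2]\ge1$ and $G_w[|1+rz^4|^2]\ge1$. On the unit circle,

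$$
|1+r^2z^2|^2=r|1+rz^2|^2+(1-r)(1-r^3),
$$

$$
|1-r^4z^4|^2+r^3|1+rz^4|^2=1+r^3+r^5+r^8 .
$$

Applying superadditivity to both identities yields

$$
\alpha\beta=\frac{G_w[|1-r^4z^4|^2]}{G_w[|1+r^2z^2|^2]}\le\frac{1+r^5+r^8}{1-r^3+r^4}=1+r^3Y,
\qquad Y=\frac{1-r+r^2+r^5}{1-r^3+r^4}.\tag{S3}
$$

We have $Y\le1+r^3$, because $(1+r^3)(1-r^3+r^4)-(1-r+r^2+r^5)=(1-r)(r+r^4-r^6)\ge0$.

*The case $B\le A_0$.* Here $(A_0-A)(A_0-B)\ge0$, and $AB=(1-r^2)^{4/5}(\alpha\beta)^{3/5}$. Therefore

$$
A+B\le A_0+\frac{AB}{A_0}\le(1+r)^{4/5}+(1-r)^{4/5}\big(1+\tfrac35r^3Y\big).
$$

The binomial series gives $(1+r)^{4/5}+(1-r)^{4/5}\le2-\frac4{25}r^2-\frac{22}{625}r^4$, since all omitted terms are negative. Also $(1-r)^{4/5}\le\frac{13}{12}-r$, since $\max_{x\ge0}(x^{4/5}-x)=4^4/5^5<1/12$. So $T\le1$ follows if

$$
125\,r(13-12r)\,Y\le400+88r^2 .
$$

This holds by the identity

$$
\begin{aligned}
&(400+88r^2)(1-r^3+r^4)-125r(13-12r)(1-r+r^2+r^5)\\
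&\quad=(4r-3)^2\big[93r^5+44r^4+8r^3+(106r^2-65r+43)\big]\\
&\qquad+3r^5(4r^2-3r+1)+13r^2(1-r)+(13-8r-2r^2).
\end{aligned}
$$

Every term on the right is nonnegative on $[0,1]$. In particular, $106r^2-65r+43$ and $4r^2-3r+1$ have negative discriminants.

*The case $B>A_0$.* Now $B>A$. Lowering $c$ to $1/5$ in Eq. (S2) keeps $AB$ fixed and does not decrease $B$, so it does not decrease $A+B$. Write $\alpha=pe^{u}$ and $\beta=pe^{-u}$. Then

$$
T\le(1-r^2)^{2/5}p^{3/5}\cosh(3u/5).
$$

Superadditivity gives $p\cosh u\le1+r^2$, and $p=G_w[|1-r^2z^2|]\ge1-r^2$. Comparing power series gives $\cosh(3u/5)\le(16+9\cosh u)/25$. Hence

$$
T\le F(p):=(1-r^2)^{2/5}\,p^{-2/5}\,\frac{16p+9(1+r^2)}{25}.
$$

On $1\le p\le1+r^2$, the slope of $\ln F$ with respect to $\ln p$ is at most $16/25-2/5=6/25$. If $p\ge1$, Eq. (S3) gives $2\ln p\le r^3+r^6$, and so

$$
\begin{aligned}
\ln F(p)&\le-\tfrac25\big(r^2+\tfrac12r^4+\tfrac13r^6\big)+\tfrac9{25}r^2+\tfrac3{25}(r^3+r^6)\\
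&=-\tfrac1{25}r^2(1-3r+5r^2)-\tfrac1{75}r^6<0 .
\end{aligned}
$$

The same estimate shows $F(1)<1$. Since $\ln F$ is convex in $\ln p$ and $F(1-r^2)=1-7r^2/25<1$, we also have $F<1$ on $[1-r^2,1]$. This proves Claim 1.

### Test selection for arbitrary candidates

We now remove the lattice assumption and bound the evolution time.

**Claim 2.** *For every $\gamma>0$ there is $W_0=W_0(v,\gamma)$ with the following property. If a probability measure $\nu$ on $\mathbb R$ gives weight at most $2/5$ to every closed interval of length $\eta$, then some setting with $0\le t\le W_0/\eta$ has $\ln T\le\gamma$.*

By rescaling we may take $\eta=1$. If the claim fails, there are admissible measures $\nu_N$ for which $\ln T>\gamma$ at every setting with $0\le t\le N$. We obtain a contradiction by concentration-compactness [16].

For a sequence of measures $\sigma_N$, define its concentration as

$$
c(\sigma)=\lim_{h\downarrow0}\ \limsup_{N\to\infty}\ \sup_x\sigma_N([x-h,x+h]).
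$$

Along a subsequence, there are intervals of vanishing length whose weights tend to $c(\sigma)$. Remove such a cluster from $\nu_N$, repeat on the remainder, and pass to a diagonal subsequence. This gives clusters with centers $x_{N,i}$, vanishing widths, and limiting weights $a_i\ge0$ with $\sum_i a_i\le1$. The remainder $\sigma_N^{(s)}$ after $s$ removals has concentration at most $a_{s+1}$.

Fix an integer $L$ and a number $\xi>0$, and choose $s$ with $\sum_{i>s}a_i<\xi$. Pass to a subsequence on which $\sum_{i\le s}d_ix_{N,i}$ has a limit in $[-\infty,\infty]$ for every $d\in\mathbb Z^s$. The vectors with limit zero form a subgroup $\mathcal L$. The quotient $\mathbb Z^s/\mathcal L$ is torsion-free, hence free. So there are integers $k_1,\dots,k_s$ such that $\sum_i d_ik_i=0$ for all $d\in\mathcal L$, and $k_i=k_j$ only if $x_{N,i}-x_{N,j}\to0$.

Clusters sharing one value of $k_i$ eventually lie in a unit interval, so their total weight is at most $2/5$. Apply Claim 1 to these merged weights, and let $k_0,\zeta$ be the result.

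Draw $t$ uniformly from $[0,W]$. Let $N\to\infty$ and then $W\to\infty$. The mean of $\exp(it\sum_id_ix_{N,i})$ tends to one for $d\in\mathcal L$ and to zero otherwise. Thus $(e^{itx_{N,i}})_{i\le s}$ converges in distribution to Haar measure on the annihilator of $\mathcal L$. That group contains $(\zeta^{k_i})_{i\le s}$. Consequently the event

$$
|e^{itx_{N,i}}-\zeta^{k_i}|<\xi\quad\text{for all }i\le s\tag{S4}
$$

has limiting probability at least some $p_0>0$.

For any measure $\sigma$ of weight at most one, any integer $l\ge1$ and any $h>0$,

$$
\mathbb E_t\Big|\int e^{iltx}d\sigma\Big|^2=\iint\frac{\sin lW(x-x')}{lW(x-x')}\,d\sigma\,d\sigma\le\sup_x\sigma([x-h,x+h])+\frac1{Wh}.
$$

Choose $s'>s$ with $a_{s'+1}<p_0\xi^2/(2L)$. By Markov's inequality, the limiting probability that $|\int e^{iltx}d\sigma_N^{(s')}|\ge\xi$ for some $l\le L$ is below $p_0/2$. Hence, for large $W$ and then large $N$, some $t\le W\le N$ avoids this event and satisfies Eq. (S4).

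Take this $t$, and choose $\theta$ with $e^{i\theta}=\zeta^{k_0}$. The first $L$ Fourier coefficients of the resulting $\mu$ differ from those of $\mu_\zeta$ by at most $(L+2)\xi+o(1)$. Both $\ln A$ and $\ln B$ are series in these coefficients, with $l$-th weight of size $2r^l/l$. Choosing $L$ large and then $\xi$ small therefore gives $\ln T(\mu)\le\ln T(\mu_\zeta)+\gamma\le\gamma$. This contradiction proves Claim 2.

### Search and confirmation blocks

Call a set *$\eta$-separated* if its points are pairwise at least $\eta$ apart. For a block of $n$ tests, let $f(x)$ be the sum of the increments in Eq. (6).

**Claim 3.** *For every $\gamma>0$ there are $W$ and $K_0$, depending only on $v$ and $\gamma$, such that the following holds for $0<\eta\le\pi/2$ and $n\ge K_0\ln(2\pi/\eta)$. Using $n$ adaptive tests with $|t|\le W/\eta$, the controller can enforce either one of these guarantees for every sequence of outcomes.*

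- Search$(\eta)$: *$[f(x)+f(x')+f(x'')]/3\le3\gamma n$ for all $\eta$-separated triples in $I$.*
- Confirm$(x_0,\eta)$: *$[f(x_0)+2f(x)]/3\le3\gamma n$ for all $x\in I$ with $|x-x_0|\ge\eta$.*

Each guarantee bounds $\int f\,d\omega$ for a family of measures $\omega$. For Search these are uniform on separated triples. For Confirm they are $\frac13\delta_{x_0}+\frac23\delta_x$. We first show that every finite mixture $\nu$ from one family admits a setting with $\ln T\le\gamma$.

For Search, an interval of length $\eta/2$ has weight at most $1/3$, so Claim 2 applies.

For Confirm, fix a small $\xi=\xi(v)<1$. Claim 2 applies unless some interval of length $\xi\eta$ has weight above $2/5$. Such an interval contains a support point $x_1$ with $|x_1-x_0|\ge\eta$. Take $t=\pi/|x_1-x_0|$ and $\theta=tx_0$. Then $\mu$ has weight at least $1/4$ at $z=1$, and weight at least $1/4$ within an angle $\pi\xi$ of $z=-1$. For every probability measure $w$, we have $A(w)+B(w)\le2(1+r^2)$, and so

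$$
T\big(\tfrac14\delta_1+\tfrac14\delta_{-1}+\tfrac12w\big)=\sqrt{1-r^2}\;\frac{\sqrt{A(w)}+\sqrt{B(w)}}2\le\sqrt{1-r^4}<1 .
$$

By uniform continuity of $\ln|1\pm rz|$, it follows that $T(\mu)\le1$ when $\xi$ is small enough. In all cases $|t|\le W/\eta$ for a suitable $W$.

The log-odds of $q$ is an average of the log-odds of $P(\cdot|x)$. Hence $q(y)$ and $P(y|x)$ both lie between $(1-v)/2$ and $(1+v)/2$. Since $E\le b$,

$$
|g|\le2b,\qquad|\partial_xg|\le\frac{Wv}{\eta(1-v)}.\tag{S5}
$$

By the second bound, we can select $N=\mathcal O_{v,\gamma}(\eta^{-3})$ members of the family so that every member has $\int f\,d\omega$ within $\gamma n$ of a selected one.

Treat the selected measures as experts with gains $\int g\,d\omega$. We use the exponential-weights bound [15, Theorem 2.2]. For $N$ experts and any sequence of $n$ gain vectors with entries in an interval of length $\Delta$, the best expert's total exceeds the total of the weighted-average gains by at most $\Delta\sqrt{(n/2)\ln N}$. The weights at each step depend only on past gains.

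At each step, let $\nu$ be the mixture given by these weights, and choose a setting with $\ln T\le\gamma$. By Eq. (7), the weighted-average gain is at most $\gamma$ for either outcome. Every member of the family thus satisfies

$$
\int f\,d\omega\le2\gamma n+b\sqrt{8n\ln N}.
$$

This is at most $3\gamma n$ for large enough $K_0$, which proves Claim 3.

### Dynamic estimator

We now prove Eq. (2). With $W$ from Claim 3, set

$$
J=\lceil8b/\gamma\rceil,\qquad n=\lfloor R/J\rfloor,\qquad D=2bn,\qquad\Lambda=\max\Big\{2,\frac{Wv}{\gamma(1-v)}\Big\}.
$$

The protocol has $J$ blocks of $n$ tests, and any leftover tests are ignored. By Eq. (S5), a block changes each score by at most $D$. Define the values of pairs and triples by

$$
V(x,x')=\frac{\ell(x)+\ell(x')+\min\{\ell(x),\ell(x')\}}3,\qquad
V(x,x',x'')=\frac{\ell(x)+\ell(x')+\ell(x'')}3+4D .
$$

Let $\Psi_s$ be the largest value of an $s$-separated pair or triple in $I$.

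> **Algorithm: Dynamic estimator**
>
> 1. Set $\ell=0$ and $s=\epsilon(5\Lambda^2)^{-J}$.
> 2. Repeat $J$ times:
>    - Let $x_0$ maximize $\ell$. Call $x$ *high* if $\ell(x)\ge\ell(x_0)-3D$.
>    - If $\ell(x_0)\le\Psi_s-D$, run Search$(s)$.
>    - Otherwise choose $\eta\in\{\Lambda s,\,2\Lambda^2s\}$ so that no high point satisfies $\eta/\Lambda\le|x-x_0|\le\eta$, and run Confirm$(x_0,\eta)$.
>    - Replace $s$ by $5\Lambda^2s$.
> 3. Return a maximizer $\hat\phi$ of $\ell$.

All scales lie between a constant multiple of $\epsilon$ and $\epsilon$. For large enough $K$, Claim 3 therefore applies whenever $R\ge Km$, and all times satisfy $|t|\le K2^m$. For $R<Km$, Eq. (2) is trivial because $E<1$.

Let a superscript $+$ denote values after a block, and put $s'=5\Lambda^2s$. We show that

$$
\Psi^+_{s'}\le\Psi_s+4\gamma n.\tag{S6}
$$

*Search blocks.* Every pair ends with value at most $\ell(x_0)+D\le\Psi_s$. Every $s$-separated triple gains at most $3\gamma n$. This gives Eq. (S6).

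*Confirmation blocks.* Here no three high points are $s$-separated, since their value would be at least $\ell(x_0)+D>\Psi_s$. If both candidate annuli contained a high point, those two points and $x_0$ would form such a triple. So the required $\eta$ exists.

Let $\mathcal B=\{x\in I:|x-x_0|\le\eta\}$. Every $x\in\mathcal B$ satisfies

$$
\ell^+(x)\le\ell^+(x_0)+\gamma n.\tag{S7}
$$

For $|x-x_0|<\eta/\Lambda$, this follows from Eq. (S5) and $\ell(x)\le\ell(x_0)$. The other points of $\mathcal B$ start more than $3D$ below $x_0$, and can close that gap by at most $2D$.

Let $S$ be an $s'$-separated pair or triple. Since $s'>2\eta$, at most one of its points lies in $\mathcal B$. There are three possibilities.

1. *One point of $S$ lies in $\mathcal B$.* Replace it by $x_0$ to get an $s$-separated set $S'$. For a pair with outside point $x'$, Eq. (S7) and Claim 3 give
$$
V^+(S)\le\frac{\ell^+(x_0)+2\ell^+(x')}3+\gamma n\le\frac{\ell(x_0)+2\ell(x')}3+4\gamma n=V(S')+4\gamma n .
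$$
For a triple, average the Confirm guarantees of the two outside points. With Eq. (S7), this again gives $V^+(S)\le V(S')+4\gamma n$.

2. *$S$ is a pair outside $\mathcal B$.* Adding $x_0$ gives an $s$-separated triple of value at least $V(S)+4D$. Hence $V^+(S)\le V(S)+D\le\Psi_s$.

3. *$S$ is a triple outside $\mathcal B$.* One of its points is not high. Replacing that point by $x_0$ gives an $s$-separated triple of value above $V(S)+D$. Hence $V^+(S)\le\Psi_s$.

This proves Eq. (S6).

Initially $\Psi_s=4D$. After $J$ blocks we have $s=\epsilon$ and, for every record,

$$
\Psi_\epsilon\le4D+4\gamma nJ\le5\gamma R .
$$

If $|\phi-\hat\phi|>\epsilon$, then $\ell(\phi)\le V(\hat\phi,\phi)\le5\gamma R$. Let $Q(\mathbf y)$ be the product of the predictions $q$, which is a probability distribution on records. By Eq. (6), every record on which the estimator fails has

$$
L_{\mathbf y}(\phi)=Q(\mathbf y)\,e^{\ell(\phi)-EnJ}\le Q(\mathbf y)\,e^{-(E-5\gamma)R+EJ}.
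$$

Summing over these records, renaming $5\gamma$ as $\gamma$, and enlarging $K$ proves Eq. (2).

### Limit for static protocols

We prove Eq. (4) by showing that a static design distinguishes a suitable random pair of phases at an average rate of at most about $E/2$.

Write the outcome distribution of a test as $e^{ya}/(2\cosh a)$, where $\tanh a=v\cos\psi$ and $\psi=tx-\theta$. For a convex function $H$, define

$$
\Gamma_H(a,a')=\max_{0\le\tau\le1}\big[(1-\tau)H(a)+\tau H(a')-H((1-\tau)a+\tau a')\big].
$$

The Chernoff information between two outcome distributions is $\Gamma=\Gamma_{\ln\cosh}$. We claim that for $H=\ln\cosh$,

$$
\Gamma_H(a,a')+\Gamma_H(-a,a')\le\tfrac12[H(a)+H(a')].\tag{S8}
$$

The second derivative of $\ln\cosh$ is even and decreases to zero on $[0,\infty)$. Thus $\ln\cosh$ is a positive mixture of rescalings of the Huber function, which equals $x^2/2$ for $|x|\le1$ and $|x|-1/2$ otherwise. Since $\Gamma_H$ is sublinear in $H$, it suffices to prove Eq. (S8) for the Huber function. By symmetry we may take $0\le a\le a'$.

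- If $a'\le1$, both sides equal $(a^2+a'^2)/4$.

- If $a\ge1$, the first term vanishes. With $\kappa=(a'-a)/(a'+a)$, the second is $2aa'/(a+a')-\frac12+\frac12\kappa^2$. The right side exceeds this by $\frac12(a+a'-1)\kappa^2\ge0$.

- If $a<1<a'$, take $c=\pm a$ and put $\kappa=(1-c)/(a'-c)\in(0,1)$. Direct maximization gives $\Gamma_H(c,a')=(1-c)^2(2-\kappa)^2/8$. Its derivative in $a'$ is $(1-c)\kappa^2(2-\kappa)/4\le(1-c)/4$. So the left side of Eq. (S8) has derivative at most $1/2$, which is the derivative of the right side. The two sides agree at $a'=1$.

This proves Eq. (S8).

For uniform $\psi$, the variable $a$ is symmetric. By Eq. (1), the mean of $\ln\cosh a=-\frac12\ln(1-v^2\cos^2\psi)$ is $E$. Thus Eq. (S8) gives $\mathbb E\,\Gamma\le E/2$ for two independent uniform phases.

Now choose $j$ uniformly from $\{1,\dots,\lfloor m/2\rfloor\}$, and draw $x,x'$ independently and uniformly from $[0,2^{-j}]$. Fix a test, and put $u_j=|t|2^{-j}$. If $u_j\le1$, the two phases differ by at most $u_j$, so $\Gamma=\mathcal O_v(u_j)$. If $u_j>1$, each phase is within total variation distance $2\pi/u_j$ of uniform, and $\Gamma\le b$. In both cases

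$$
\mathbb E[\Gamma\,|\,j]\le E/2+\mathcal O_v(\min\{u_j,1/u_j\}).
$$

These error terms have a bounded sum over $j$, so $\mathbb E\,\Gamma\le E/2+\mathcal O_v(1/m)$. The event $|x-x'|\le2\epsilon$ has probability at most $4\pi2^{-m/2}$. Condition on its complement. Since $\Gamma\ge0$, every static list of $R$ tests then satisfies, for $m\ge K'$,

$$
\mathbb E\sum_{i=1}^R\Gamma_i\le(E/2+K'/m)R.\tag{S9}
$$

It remains to apply the standard two-point bound [17], whose short proof we include. Fix the tests and the pair, and let $P,P'$ be the two distributions of the record. Choose $\tau\in[0,1]$ to minimize $\sum_{\mathbf y}P^{1-\tau}P'^{\tau}$, and call the minimum $e^{-C}$. Both distributions are products, so $C\le\sum_i\Gamma_i$.

Under the product distribution $e^CP^{1-\tau}P'^{\tau}$, the variable $Z=\ln(P'/P)$ has mean zero and variance at most $b^2R$. By Chebyshev's inequality, $|Z|\le b\sqrt{2R}$ with probability at least $1/2$. Also $\min\{P,P'\}\ge P^{1-\tau}P'^{\tau}e^{-|Z|}$. No estimate is correct for both phases, so their average failure probability is at least

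$$
\tfrac12\sum_{\mathbf y}\min\{P,P'\}\ge\tfrac14\exp\Big[-\sum_i\Gamma_i-b\sqrt{2R}\Big].
$$

Average over the pair and over any randomness in the design. Jensen's inequality and Eq. (S9) then give Eq. (4).
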